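# Shadowing Corrections to All Orders and the Energy Dependence of Diffractive Production in DIS on Nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ratio $R=\sigma^{diff}/\sigma_{tot}$ on nuclei with any number of gluons in the final state, using the full leading-order Balitsky–Kovchegov and Kovchegov–Levin equations and a Gaussian Glauber initial condition. We prove that $R$ increases strictly with energy, at every energy and every virtuality. In the dilute limit it obeys the energy-independent ceiling $1-2^{\gamma_0-1}\simeq0.228$, which it attains in the geometric scaling window.

## 1 Introduction

The subject of this letter is the energy dependence of $R$, where $\sigma^{diff}$ is the coherent diffractive cross section summed over produced masses. Gotsman, Levin, Lublinsky, Maor and Tuchin [1] added the $q\bar qG$ state to the Kovchegov–McLerran formula [2] in the double log approximation. They found numerically that $R$ grows with energy and with the mass number $A$, and that it stays well below $1/2$.

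Kovchegov and Levin (KL) [3] derived the equation which sums all gluon emissions. Its numerical solutions for nuclei also give a growing ratio [4,5]. For a proton, an approximately flat ratio was obtained and attributed to geometric scaling [6]. On the analytical side, Le, Mueller and Munier [7] used a phenomenological model of dipole fluctuations to obtain the asymptotics for a small dipole and a *large* minimal gap. In that limit the ratio tends to zero in the scaling window.

To our knowledge, no earlier argument fixes the sign of the energy dependence of $R$ in the all-order theory, or gives the value of the all-mass ratio in the scaling window. We do both. The first result holds at finite rapidity and involves no approximation to the kernel or to the photon wave function.

In section 2 we derive a formula for $R$ and state the results. Section 3 proves the growth with energy, and section 4 treats the high energy limit. Section 5 gives a summary and the limitations.

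## 2 Shadowing Corrections

We work in the leading log approximation at large $N_c$, with fixed coupling and massless quarks. The nucleus is large, so the evolution is local in the impact parameter $b$. Let $Y=(\alpha_SN_c/\pi)\ln(x_0/x)$. At $Y=0$ a dipole of size $r$ has the S-matrix
$$S_0=\exp[-r^2Q_0^2\,t(b)/4],$$
where $t(b)$ is the nuclear thickness, $t(0)=1$ and $Q_0^2\propto A^{1/3}$. This is the Glauber–Mueller formula of [1] with the gluon distribution frozen at $x_0$ and at a fixed scale, i.e. the form used in [8].

Over the interval $Y$ the dipole develops into a random set of dipoles $\{r_i\}$ [9]. Define $T$ by $1/T=\sum_i r_i^2/r^2$. Its law depends only on $Y$, and $T=1$ at $Y=0$. The BFKL equation gives $\langle\sum_i(r_i/r)^{2\gamma}\rangle=e^{\chi(\gamma)Y}$, with $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Hence
$$\langle T^{-\gamma}\rangle\le e^{\chi(\gamma)Y},\qquad 0<\gamma<1. \tag{1}$$

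A given set of dipoles scatters with $\mathcal S=\exp[-r^2Q_0^2t(b)/4T]$. The cross sections are [3,7]
$$\sigma_{tot}=\int d^2b\,d^2r\,dz\,|\Psi|^2\;2\langle1-\mathcal S\rangle,\qquad 
\sigma^{diff}=\int d^2b\,d^2r\,dz\,|\Psi|^2\,\langle(1-\mathcal S)^2\rangle . \tag{2}$$
The first average solves the Balitsky–Kovchegov (BK) equation [10,11]. The second solves the KL equation for all gaps larger than $\ln(1/x_0)$. With $\bar z=1-z$, and up to a common factor,
$$|\Psi_T|^2=(z^2+\bar z^2)z\bar zQ^2K_1^2(\sqrt{z\bar z}\,Qr),\qquad |\Psi_L|^2=4z^2\bar z^2Q^2K_0^2(\sqrt{z\bar z}\,Qr).$$

For a given profile, $\sigma_{tot}=\sigma(Y,y)$ with $y=Q^2/Q_0^2$. We now use the familiar identity $(1-\mathcal S)^2=2(1-\mathcal S)-(1-\mathcal S^2)$. Squaring $\mathcal S$ doubles $Q_0^2$, so
$$R=1-\frac{\sigma(Y,y/2)}{2\,\sigma(Y,y)} . \tag{3}$$
Equivalently, $F_2^D(x,Q^2)=F_2(x,Q^2)-F_2(x,Q^2/2)$. A connection between diffraction and scaling violation was suggested on other grounds by Buchmüller [12].

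We consider two cases.

* **(i)** The cross section is $\sigma_T+\epsilon\sigma_L$ with any $\epsilon\ge0$, or $\sigma_L$. The profile is Gaussian (as in [1]), a hard sphere or a uniform disc.
* **(ii)** The cross section is $\sigma_T$. The nuclear density is any spherically symmetric log-concave function, such as Woods–Saxon.

Let $\gamma_0\simeq0.6275$ minimize $\chi(\gamma)/\gamma$, and let $v_c=\chi(\gamma_0)/\gamma_0=\chi'(\gamma_0)$. In both cases we prove the following.

**A. Monotonicity.** *For all $Y\ge0$ and $Q^2>0$, $R$ is strictly increasing in $Y$ and strictly decreasing in $Q^2/Q_0^2$.*

**B. Ceiling.** *For every $\eta>0$ there is $\sigma_*>0$, independent of $Y$ and $Q^2$, such that $\sigma_{tot}\le\sigma_*$ implies $R\le1-2^{\gamma_0-1}+\eta$.*

**C. High energy limit.** *Let $Y\to\infty$ with $Y^{-1}\ln y\to v$. Then*
$$R\to\begin{cases}1/2,& v<v_c,\\[2pt] 1-2^{\gamma_0-1}\simeq0.228,& v=v_c\ \text{ and }\ \sigma_{tot}\to0,\\[2pt] 1-2^{\gamma-1}\ \text{ with }\chi'(\gamma)=v,& v>v_c.\end{cases} \tag{4}$$

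The middle line contains the scaling window $1\ll\ln(Q^2/Q_s^2)\ll Y$, with $Q_s$ defined by a fixed value of $\sigma_{tot}$.

## 3 Energy dependence

We write $\xi=\ln y$, and call $\kappa_f=-\partial_\xi\ln f$ the slope of a positive function $f$. The letters $c$ and $C$ denote positive constants.

**1) The evolution equation.** Let $q=2\int_0^\infty(dr/r)J_0(kr)\langle1-\mathcal S\rangle$ at $t(b)=1$, regarded as a function of $y=k^2/Q_0^2$. Put $\mathcal Af(y)=y^{-1}\int_0^yf(z)dz$. We use four functions:
$$q=\langle E_1(yT)\rangle,\qquad p=-\partial_\xi q=\langle e^{-yT}\rangle,\qquad P=\mathcal Ap,\qquad G=\mathcal Aq=\int_y^\infty P\,\frac{dz}z .$$
Note that $0<p<P<1$ and $\kappa_P=1-p/P\in(0,1)$. Thus $P$ decreases and $yP$ increases.

By Eq. (1), each of these functions satisfies
$$|\partial_\xi^nf|\le C_{n,\gamma}\,e^{\chi(\gamma)Y}y^{-\gamma},\qquad 0<\gamma<1,\quad n\ge0. \tag{5}$$
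Let $\mathcal E$ be the class of functions obeying $|\partial_\xi^nf|\le Cy^{-\gamma}$ for every such $n$ and $\gamma$, locally uniformly in $Y$.

In momentum space the BK equation reads [11]
$$\partial_Yq=Lq-\tfrac12q^2,\qquad\text{so that}\qquad \partial_Yp=Lp-qp, \tag{6}$$
where
$$Lf(y)=\int_0^y\frac{f(z)-f(y)}{y-z}\,dz+\int_y^\infty\frac{f(z)-(y/z)f(y)}{z-y}\,dz,\qquad Ly^{-\gamma}=\chi(\gamma)y^{-\gamma}. \tag{7}$$
The operator $L$ commutes with dilations and with $\mathcal A$. Products, $L$ and $\mathcal A$ all preserve $\mathcal E$. Hence the $Y$ derivatives of our functions also lie in $\mathcal E$, which justifies the manipulations below.

The two integrals in $Le^{-y}$ are $e^{-y}\int_0^y(e^s-1)ds/s$ and $-e^{-y}(\gamma_E+\ln y)$. Using $E_1(y)=-\gamma_E-\ln y+\int_0^y(1-e^{-s})ds/s$, we get
$$Le^{-y}=e^{-y}[E_1(y)+D(y)],\qquad D(y)=2\int_0^y(\cosh s-1)\frac{ds}s>0 .$$
Therefore
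$$\partial_Yp=\langle e^{-yT}D(yT)\rangle+\mathrm{Cov}\big(E_1(yT),e^{-yT}\big)\ \ge\ \langle e^{-yT}D(yT)\rangle>0. \tag{8}$$
The covariance is non-negative because both functions decrease with $T$.

The key step is to work with $P$ instead of $p$. Integration by parts gives $\mathcal A(qf)=q\,\mathcal Af+\mathcal A(p\,\mathcal Af)$. Hence, whenever $\partial_Yf=Lf-qf$, the average $F=\mathcal Af$ satisfies
$$\partial_YF=\mathcal MF,\qquad \mathcal MF\equiv LF-qF-\frac1y\int_0^yp(z)F(z)\,dz. \tag{9}$$
In particular $\partial_YP=\mathcal MP$. For any $F$, the ratio $\rho=F/P$ then obeys
$$(\partial_Y-\mathcal J)\rho=\frac{(\partial_Y-\mathcal M)F}{P},\qquad \mathcal J\rho(y)=\int_0^\infty J(y,z)[\rho(z)-\rho(y)]\,dz, \tag{10}$$
with
$$J(y,z)=\frac{P(z)}{P(y)(z-y)}\quad(z>y),\qquad J(y,z)=\frac{P(z)}{yP(y)}\left[\frac y{y-z}-p(z)\right]\quad(z<y).$$
Since $p<1$, the kernel $J$ is positive. Since $P$ decreases and $yP$ increases, for $y<y'$ we have
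$$J(y,z)\ge J(y',z)\quad(z<y),\qquad J(y,z)\le J(y',z)\quad(z>y'). \tag{11}$$

**2) The evolution preserves order.** The following argument is an analytic version of the monotone coupling of Markov processes.

**Lemma 1.** *Let $0\le F\in\mathcal E$ satisfy $\partial_YF=\mathcal MF-VF$, where $V\ge0$ is non-increasing in $y$. If $\rho=F/P$ is non-decreasing in $y$ at $Y=0$, it is so for all $Y$. If also $F>0$ and $V$ is strictly decreasing, then $\rho$ is strictly increasing for $Y>0$.*

*Proof.* Put $\beta=y^{-1/4}+y^{-3/4}$ and $B=e^{\omega Y}\beta/P$, with $\omega>\chi(1/4)$. We have $\mathcal M\beta\le L\beta=\chi(1/4)\beta$, so Eq. (10) gives $(\partial_Y-\mathcal J)B>0$. Also $B\to\infty$ and $\rho/B\to0$ as $y\to0$ or $y\to\infty$, uniformly on bounded intervals of $Y$.

For $\varepsilon>0$ set $f_\pm=\pm\rho-\varepsilon B$ and
$$\Theta(Y,y,y')=f_+(y)+f_-(y'),\qquad y\le y'.$$
Suppose $\Theta>0$ somewhere for $Y\le Y_{max}$. Then it attains a positive maximum on this domain. At the maximum $Y>0$, $y<y'$, $\rho(y)>\rho(y')$ and $\partial_Y\Theta\ge0$.

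Let $a_+(z)=f_+(z)-f_+(y)$ and $a_-(z)=f_-(z)-f_-(y')$. Maximality gives
$$a_+(z)\le0\ \ (z\le y'),\qquad a_-(z)\le0\ \ (z\ge y),\qquad a_+(z)+a_-(z)\le0\ \ (\text{all }z).$$
We claim that $J(y,z)a_++J(y',z)a_-\le0$ for every $z$.

* For $y<z<y'$, both terms are non-positive.
* For $z<y$, the sum is $[J(y,z)-J(y',z)]a_++J(y',z)(a_++a_-)$.
* For $z>y'$, the sum is $[J(y',z)-J(y,z)]a_-+J(y,z)(a_++a_-)$.

The last two expressions are non-positive by Eq. (11). Thus $\mathcal Jf_+(y)+\mathcal Jf_-(y')\le0$, and
$$\partial_Y\Theta<-V(y)\rho(y)+V(y')\rho(y')\le0 .$$
This is a contradiction. Letting $\varepsilon\to0$ proves the first statement.

For the second, suppose $\rho(y)=\rho(y')$ with $y<y'$ and $Y>0$. This point is a maximum of $\Theta$ with $\varepsilon=0$. The same calculation gives $0\le\partial_Y\Theta\le-[V(y)-V(y')]\rho(y)<0$, which is impossible. ∎

Now fix $h\ge0$ and $\lambda\ge1$, with $(h,\lambda)\ne(0,1)$. Denote by a tilde the shifted solution, for example $\tilde p(Y,y)=p(Y+h,y/\lambda)$. By Eq. (8), $\tilde p>p$. Hence $\tilde q-q=\int_y^\infty(\tilde p-p)dz/z$ is positive and strictly decreasing. Equations (6) and (9) give
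$$\partial_Y\tilde P=\mathcal M\tilde P-V\tilde P,\qquad V(y)=\frac{\int_0^y(\tilde q-q)\,\tilde p\,dz}{\int_0^y\tilde p\,dz}.$$
As a running average of $\tilde q-q$, the function $V$ is also positive and strictly decreasing.

At $Y=0$ we have $\tilde p/p=\langle e^{y(1-T/\lambda)}\rangle$, with $T$ taken at rapidity $h$. This function is convex in $y$, equals 1 at $y=0$, and exceeds 1 for $y>0$. It is therefore strictly increasing, and so is the ratio of the integrals, $\tilde P/P$. Lemma 1 yields
$$\frac{P(Y+h,y/\lambda)}{P(Y,y)}\quad\text{is strictly increasing in }y,\ \text{ for every }Y\ge0. \tag{12}$$

**3) Passing to the cross section.** For a kernel $K\ge0$ define
$$K\star f(y)=\int_0^\infty K(t)f(y/t)\frac{dt}t,\qquad \hat K(\gamma)=\int_0^\infty K(t)\,t^{\gamma-1}dt .$$
Call $K\not\equiv0$ *admissible* if, for every $\kappa\in(0,1)$, $\hat K(\kappa)$ is finite and $t^\kappa K(t)$ is unimodal. The next lemma is a variant of the variation-diminishing property of log-concave kernels [13]. We need the variant because the photon kernels below are not all log-concave.

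**Lemma 2.** *Let $f,\tilde f\in\mathcal E$ be positive, with $0<\kappa_f<1$ and $\tilde f/f$ strictly increasing. If $K$ is admissible, then $F=K\star f$ and $\tilde F=K\star\tilde f$ have the same properties.*

*Proof.* The bounds on the function and its slope survive averaging. Fix $y$, and put $\kappa=\kappa_F(y)$ and $d\mu=t^{-\kappa}d(t^\kappa K)$. The measure $\mu$ is non-negative below a mode $t_*$ and non-positive above it. Integration by parts gives
$$\int f(y/t)\,d\mu=(\partial_\xi+\kappa)F=0 .$$
Hence, for any constant $m$,
$$F\,\partial_\xi(\tilde F/F)=(\partial_\xi+\kappa)\tilde F=\int(\tilde f-mf)(y/t)\,d\mu(t).$$
Choose $m=(\tilde f/f)(y/t_*)$. The integrand is then positive for $t<t_*$ and negative for $t>t_*$, so the integral is positive. ∎

It remains to write $\sigma$ as a chain of admissible kernels acting on $P$. We use
$$\int_0^\infty u^{1+2\gamma}K_\nu^2(u)\,du=\frac{2^{2\gamma-1}\,\Gamma(1+\gamma+\nu)\Gamma(1+\gamma)^2\Gamma(1+\gamma-\nu)}{\Gamma(2+2\gamma)}$$
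and Beta integrals over $z$, which give
$$\int d^2r\,dz\,|\Psi|^2\Big(\frac{r^2Q^2}4\Big)^\gamma\propto(\gamma+a)(1-\gamma+a)\,\frac{\Gamma(1+\gamma)^4\,\Gamma(1-\gamma)^2}{\gamma(3-2\gamma)\,\Gamma(2+2\gamma)\Gamma(2-2\gamma)} . \tag{13}$$
Here $a\ge0$ solves $a(1+a)=2/(1+2\epsilon)$. Thus $a=1$ for $\sigma_T$, and $a=0$ for $\sigma_L$.

For $T=1$, the Mellin transform in $y$ of the cross section at $t(b)=1$ is proportional to (13) times $\Gamma(1-\gamma)/\gamma$. That of $P=(1-e^{-y})/y$ is $\Gamma(\gamma)/(1-\gamma)$. By the duplication formula, their quotient is proportional to
$$H_a(\gamma)H_a(1-\gamma),\qquad H_a(\gamma)=\Big(1+\frac a\gamma\Big)\frac{\Gamma(1+\gamma)^2}{\Gamma(3/2+\gamma)} .$$
The function $H_a$ is the transform of $k_a=k_0+a\,j$, where
$$k_0(t)=\pi^{-1/2}\,t\,e^{-t/2}K_0(t/2),\qquad j(t)=\int_t^\infty k_0(s)\frac{ds}s .$$
Likewise $H_a(1-\gamma)$ is the transform of $k_a^*(t)=k_a(1/t)/t$. Averaging over $T$ and integrating over $b$, we obtain
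$$\sigma=\text{const}\times K_b\star k_a\star k_a^*\star P,\qquad \hat K_b(\gamma)=\int d^2b\;t(b)^\gamma . \tag{14}$$

*The photon kernels.* Let $\theta=t\partial_t$. The integral $2K_0(2\sqrt t)=\int_0^\infty e^{-s-t/s}ds/s$ is a convolution of log-concave functions of $\ln t$. So $K_0$, and with it $k_0$, is log-concave in $\ln t$. Consequently $\theta\ln k_0$ decreases, and so does $j/k_0=\int_1^\infty[k_0(ts)/k_0(t)]\,ds/s$. It follows that
$$\frac{(\theta+\kappa)k_a}{k_0}=\theta\ln k_0+\kappa-a+\kappa a\,\frac j{k_0}$$
decreases, so $k_a$ is admissible. The substitution $t\to1/t$, $\kappa\to1-\kappa$ shows that $k_a^*$ is admissible too.

*Case (i).* The kernel $K_b$ vanishes for $t>1$. For $t<1$ it is constant for the Gaussian profile and proportional to $t^2$ for the hard sphere. Both are admissible. For the uniform disc it is only a constant factor.

*Case (ii).* We regroup the transforms as $\hat K_bH_1=(\hat K_b/\gamma)\cdot(1+\gamma)\hat k_0$.

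The first factor is the transform of $\pi b(t)^2$, the area over which the thickness exceeds $t$. The projection of a log-concave density is log-concave (Prékopa's theorem). Hence $b$ is concave in $\ln t$, and $\pi b^2$ is admissible.

The second factor is the transform of $(1-\theta)k_0\propto u^2e^{-u}[K_0(u)+K_1(u)]$, where $u=t/2$. With $\varrho=K_0/K_1\in(0,1)$, its logarithmic derivative is
$$2-2u-\frac1{1+\varrho}.$$
This is positive for $u\le1/2$. It decreases for $u>1/2$, because there $\varrho'=\varrho^2-1+\varrho/u<2$. So this kernel is admissible as well.

Applying Lemma 2 repeatedly to Eq. (12), we conclude that
$$\frac{\sigma(Y+h,y/\lambda)}{\sigma(Y,y)}\quad\text{is strictly increasing in }y. \tag{15}$$
For $\lambda=1$, comparing $y/2$ with $y$ gives
$$\frac{\sigma(Y+h,y/2)}{\sigma(Y+h,y)}<\frac{\sigma(Y,y/2)}{\sigma(Y,y)}.$$
By Eq. (3), $R$ increases strictly with $Y$. For $h=0$ and $\lambda=2$, Eq. (15) says that $R$ decreases strictly with $y$. **This proves A.**

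## 4 High energy limit

Taking $h=0$ in Eq. (15) shows that $\ln\sigma$ is concave in $\xi$. The same holds for $\ln G$, since $G=\mathbf 1_{t<1}\star P$, and $\kappa_G=P/G\in(0,1)$. Equation (3) can be written as
$$R=1-\frac12\exp\int_{\xi-\ln2}^{\xi}\kappa_\sigma\,d\xi' , \tag{16}$$
so we need the slope $\kappa_\sigma$. By Eq. (14), $\sigma$ obeys the bound (5). Also $\sigma\ge cP$, because $P(y/t)\ge\min(1,t)P(y)$.

**1) The front flattens.** The idea goes back to Kolmogorov, Petrovsky and Piskunov [14]. It was brought to the BK equation in [15] through the diffusive approximation. Lemma 1 lets us use it with the full kernel.

By Eq. (6), $\partial_Yq$ solves $\partial_Yf=Lf-qf$. So $F=\partial_YG>0$ solves Eq. (9). At $Y=0$, Eq. (8) gives
$$\frac{\partial_Yq}{p}=\int_0^\infty e^{-s}\,\frac{D(y+s)}{y+s}\,ds .$$
This increases with $y$, since $D(y)/y$ does. Hence so does the ratio of the integrals, $\partial_YG/P$. By Lemma 1 with $V=0$, $\partial_YG/P$ is non-decreasing in $y$ for all $Y$.

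Define $\xi_\ell(Y)$ by $G=\ell$. Its velocity is $\partial_YG/P$, so lower levels move at least as fast as higher ones. Consequently the slope at a fixed level,
$$\kappa(Y,\ell)=\kappa_G(Y,\xi_\ell)=-(\partial\xi_\ell/\partial\ln\ell)^{-1},$$
is non-increasing in $Y$. By concavity it is also non-increasing in $\ell$. We claim that
$$\gamma_*\equiv\lim_{\ell\to0}\ \inf_Y\ \kappa(Y,\ell)\ \ge\ \gamma_0 . \tag{17}$$

Suppose that $\gamma_*<\gamma_0$, and fix $0<\delta<\gamma_0-\gamma_*$ and $Z>0$. For $|\xi-\xi_\ell|\le Z$, the value of $G$ lies between $\ell e^{-Z}$ and $\ell e^Z$. So for small $\ell$, and then for all large $Y$, we have $|\kappa_G-\gamma_*|\le\delta$ on this interval.

Both integrands in Eq. (7) are non-negative for $G$. Keeping only this interval, we find at $\xi_\ell$
$$\frac{LG}G\ge\int_0^Z\frac{e^{-(1-\gamma_*+\delta)u}+e^{-(\gamma_*+\delta)u}-2e^{-u}}{1-e^{-u}}\,du .$$
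As $\delta\to0$ and $Z\to\infty$, the right side tends to $\chi(\gamma_*)$, which is infinite if $\gamma_*=0$.

For the nonlinear term, note that $q\le G$. Also $G(\xi_\ell-u)\le\min(\ell e^{\gamma_0u},\ell+u)$ for $u>0$, by concavity and because $P<1$. Hence
$$\frac{\mathcal A(q^2)}G\le\int_0^\infty e^{-(1-\gamma_0)u}\min(\ell e^{\gamma_0u},\ell+u)\,du\ \to\ 0\qquad(\ell\to0).$$

Now $d\xi_\ell/dY=[LG-\frac12\mathcal A(q^2)]/(\kappa_GG)$, and $\chi(\gamma_*)/\gamma_*>v_c$. Choosing first $\delta$ and $Z$, and then $\ell$, we get $d\xi_\ell/dY\ge v'>v_c$ for all large $Y$. But Eq. (5) with $\gamma=\gamma_0$ gives $\xi_\ell\le v_cY+C$. This contradiction proves Eq. (17).

**2) The ceiling.** Take $0<\gamma<\gamma_0$. By Eq. (17) there is a level $\ell$ with $\kappa(Y,\ell)\ge\gamma$ for all $Y$. Then $P(\xi_\ell)\ge\gamma\ell$. Since $P\le\min(1,G)$, concavity gives $P\le Ce^{-\gamma(\xi-\xi_\ell)}$ for all $\xi$. By Eq. (14),
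$$\sigma(\xi_\ell)\ge c,\qquad \sigma(\xi)\le Ce^{-\gamma(\xi-\xi_\ell)},$$
with constants independent of $Y$. Concavity of $\ln\sigma$ now gives
$$\kappa_\sigma\ge\gamma-\frac{C}{\xi-\xi_\ell},\qquad \xi>\xi_\ell .$$
Since $0<\kappa_\sigma<1$, we also have $\sigma\ge c\min(1,e^{-(\xi-\xi_\ell)})$. A small $\sigma$ therefore forces $\xi-\xi_\ell$ to be large, uniformly in $Y$. With Eq. (16), and $\gamma$ close to $\gamma_0$, **this proves B.**

**3) The limiting slope.** We show that
$$\frac1Y\ln\sigma(Y,\xi=vY)\ \to\ \Lambda(v)=\begin{cases}0,&v\le v_c,\\ \chi(\gamma)-\gamma v\ \text{ with }\chi'(\gamma)=v,&v>v_c.\end{cases} \tag{18}$$

For $v>v_c$ the upper bound is Eq. (5). For $v\le v_c$, insert $P\le(e^{\chi(1/2)Y}y^{-1/2})^\delta$ into Eq. (14) and let $\delta\to0$.

For the lower bound, take $v>v_c$ and $\chi'(\gamma)=v$. Choose $Y_1>0$ so small that $1/2\le T\le2$ with probability at least $1/2$ for all $Y\le Y_1$. Since $e^{-y}D(y)\ge c/y$ for $y\ge1$, Eq. (8) gives $p(Y_1,y)\ge c/y$ for $y\ge2$.

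By Eq. (7), the operator $e^{\gamma\xi}Le^{-\gamma\xi}-\chi(\gamma)$ generates a Lévy process $X_s$ with mean $-vs$. The function $e^{\gamma\xi}p$ is bounded and $q\ge0$. We may therefore apply the Feynman–Kac formula to Eq. (6), with $Y=Y_1+\tau$:
$$p(Y,\xi)=e^{\chi(\gamma)\tau}\,\mathbb E\Big[e^{\gamma X_\tau}\,p(Y_1,\xi+X_\tau)\;e^{-\int_0^\tau q(Y-s,\,\xi+X_s)\,ds}\Big].$$

Take $\xi=(v+2\eta)\tau$ with $\eta>0$. By the law of large numbers, $|X_s+vs|\le\eta\tau$ for all $s\le\tau$ with probability tending to one. On this event:

* $\xi+X_s\ge v(\tau-s)+\eta\tau$, so Eq. (5) at $\gamma_0$ gives $q\le Ce^{-\gamma_0\eta\tau}$ along the whole path;
* $\eta\tau\le\xi+X_\tau\le3\eta\tau$, so $p(Y_1,\xi+X_\tau)\ge ce^{-3\eta\tau}$.

Hence $p(Y,\xi)\ge c\,e^{[\chi(\gamma)-\gamma v-4\eta]\tau}$ for large $\tau$. Now $\sigma\ge cp$, and $p$ decreases with $\xi$. Letting $\eta\to0$ gives the lower bound for $v>v_c$. For $v\le v_c$ it follows from monotonicity in $\xi$ and $\Lambda(v_c+0)=0$.

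The functions on the left of Eq. (18) are concave in $v$. So when $\xi/Y\to v$, every limit point of $\kappa_\sigma$ lies between the one-sided derivatives of $-\Lambda$ at $v$. Thus $\kappa_\sigma\to0$ for $v<v_c$, and $\kappa_\sigma\to\gamma$ for $v>v_c$. At $v=v_c$ we get $\limsup\kappa_\sigma\le\gamma_0$, and step 2 supplies the opposite inequality when $\sigma\to0$. With Eq. (16), **this proves C.**

## 5 Conclusions

The growth of $\sigma^{diff}/\sigma_{tot}$ with energy was observed in [1] with one gluon, and in [4,5] in numerical solutions. We have shown that it is an exact property of the leading log theory with the initial condition of section 2, to all orders in gluon emission. The growth with $A$ at fixed profile shape and the decrease with $Q^2$ are exact as well.

An approximately constant ratio nevertheless appears in the scaling window. Its limiting value, $1-2^{\gamma_0-1}\simeq0.228$, does not depend on the coupling, the nucleus or the photon polarization. It is also the largest value that $R$ can reach in the dilute limit. This is consistent with the vanishing ratio of [7], which refers to large minimal gaps only.

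Equation (15) has two further consequences in case (i), both of which can be tested at an electron–ion collider. The relative growth of $F_2$ between two values of $x$ increases with $Q^2$. The ratio of $F_2$ for a heavier nucleus to $F_2$ for a lighter one with the same profile shape falls strictly as $x$ decreases.

The proofs use fixed coupling, massless quarks and an initial opacity proportional to $r^2$. They do not cover a running coupling, a logarithm in the initial opacity such as the one kept in [1], or nuclear break-up. They also do not cover ratios in fixed mass bins, so they do not conflict with the flat ratios measured in such bins at HERA.
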